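# A sharp vanishing theorem for threefolds in arbitrary characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X\subseteq\mathbb P^r$ be a smooth projective variety of dimension $n\le3$ and degree $d$, with hyperplane class $H$. We prove that $H^i(X,M)=0$ for $i>0$ whenever $M-(d-n-2)H$ is ample. The bound is sharp and holds in every characteristic, although Kodaira vanishing does not. The theorem extends to normal varieties with arbitrary hypersurface singularities, and to the top three cohomology groups in any dimension.

## 1. Introduction

The ground field $k$ is algebraically closed, with no restriction on its characteristic. Let $X\subseteq\mathbb P^r$ be a non-degenerate projective variety of dimension $n$, codimension $e$ and degree $d$, and let $H$ be its hyperplane class. The Eisenbud–Goto inequality [EG]
$$\operatorname{reg}(X)\le d-e+1$$
has two halves: $X$ should be $(d-e)$-normal, and $\mathcal O_X$ should be $(d-e)$-regular. It holds for curves [GLP] and for smooth complex surfaces [L], and it fails for singular varieties in general [MP].

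For smooth varieties in characteristic zero, the second half is understood. Mumford showed that the double point divisor $(d-n-2)H-K_X$ is base point free [BM], so Kodaira vanishing gives
$$H^i(X,\mathcal O_X(m))=0\qquad\text{for } i>0,\ m\ge d-n-1 .$$
Noma [N] and Kwak–Park [KP] refined this argument to obtain $\operatorname{reg}(\mathcal O_X)\le d-e$. Niu and Park [NP], who prove a characteristic-free regularity bound for scrolls, point out that this result depends on both smoothness and characteristic zero. Indeed, Kodaira vanishing already fails for smooth surfaces in positive characteristic [R].

Our main result recovers Mumford's vanishing up to dimension three without either hypothesis, and uniformly in all nef twists. We say that $X$ has *hypersurface singularities* if its Zariski tangent spaces have dimension at most $n+1$. This includes every smooth variety. Such an $X$ is Gorenstein, so $K_X$ is a line bundle. We write line bundles additively.

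**Theorem 1.1.** *Let $X\subseteq\mathbb P^r$ be a normal projective variety of dimension $n$ and degree $d$ with hypersurface singularities. Let $M$ be a line bundle satisfying one of the following conditions:*

1. *$M-(d-n-2)H$ is ample;*
2. *both $M-K_X$ and $M-(d-n-3)H$ are ample.*

*Then $H^i(X,M)=0$ for all $i\ge\max\{1,n-2\}$. In particular, if $n\le3$, then*
$$H^i(X,\,mH+P)=0\qquad\text{for all } i>0,\ m\ge d-n-1\text{ and all nef line bundles }P .$$

The last statement is Fujita's vanishing theorem [F] with an explicit constant. The constant is optimal, since $H^n(X,\mathcal O_X(d-n-2))\ne0$ for a hypersurface. The singularities need not be isolated, rational or Du Bois.

**Corollary 1.2.** *Let $X\subseteq\mathbb P^r$ be a non-degenerate normal threefold with hypersurface singularities. Then*
$$\operatorname{reg}(\mathcal O_X)\le d-\min\{e,3\}.$$
*If $(d-5)H-K_X$ is ample, then $\operatorname{reg}(\mathcal O_X)\le d-\min\{e,4\}$.*

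Thus the structure-sheaf half of the Eisenbud–Goto inequality holds for smooth threefolds in $\mathbb P^r$, $r\le6$, in every characteristic. In characteristic zero, for threefolds with isolated singularities, it is [NP, Proposition 2.3]. These results fall well short of the Eisenbud–Goto conjecture for smooth varieties. They say nothing about normality, they do not gain the full codimension, and for $n\ge4$ they leave the groups $H^1,\dots,H^{n-3}$ untreated.

As in [L], we study $M$ through its direct image under a general linear projection, here onto $\mathbb P^n$. Over the Galois closure of the projection, $X$ splits into $d$ sheets. The essential point is that, when the fibers are curvilinear, Newton interpolation filters the direct image by line bundles, and each new sheet costs at most one copy of $H$. This count was suggested by the Derksen–Sidman bound for subspace arrangements [DS]. The vanishing then comes from the Frobenius splitting of $\mathbb P^n$, so no vanishing theorem on $X$ is needed.

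Section 2 contains a vanishing criterion on projective space and the required properties of a general projection. Section 3 constructs the filtration and proves the results above.

## 2. Preliminaries

Varieties are reduced and irreducible. In characteristic $p>0$ we write $q=p^s$, and $F$ denotes the $s$-th iterate of the absolute Frobenius morphism. In this section $\mathcal O=\mathcal O_{\mathbb P^n}$ and $\omega=\mathcal O(-n-1)$.

The first two statements are standard applications of Frobenius splitting [MR]; compare also [A]. We include the proofs.

**Lemma 2.1.** *Suppose that $\operatorname{char}k=p>0$. Let $f$ be a nonzero form of degree $c$ on $\mathbb P^n$, and let $q>c$. Then the composite*
$$F_*(\omega(-c))\xrightarrow{\ f\ }F_*\omega\xrightarrow{\ \mathrm{Tr}\ }\omega$$
*is a split surjection.*

*Proof.* Every polynomial is uniquely of the form $\sum_\beta h_\beta^q\,x^\beta$, where all exponents $\beta_j$ are less than $q$. Choose a monomial $x^\alpha$ occurring in $f$. The rule $\sum h_\beta^qx^\beta\mapsto h_\alpha$ defines an $\mathcal O$-linear map $F_*\mathcal O(c)\to\mathcal O$. Since $q>c$, it sends $f$ to a nonzero constant. Hence the map $\mathcal O\to F_*\mathcal O(c)$, $1\mapsto f$, is a split injection. Now apply $\mathcal Hom(-,\omega)$ and duality for the finite morphism $F$. ∎

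**Proposition 2.2.** *Let $E$ be a vector bundle on $\mathbb P^n$, and let $g\colon W\to\mathbb P^n$ be a finite surjective morphism from a variety. Suppose that $g^*E$ has a filtration whose successive quotients are ample line bundles. Then $H^i(\mathbb P^n,E\otimes\omega)=0$ for all $i>0$.*

*Proof.* Denote the quotients by $A_1,\dots,A_\rho$.

Suppose first that $\operatorname{char}k=p>0$. The sheaf $\mathcal Hom(g_*\mathcal O_W,\mathcal O)$ is a $g_*\mathcal O_W$-module, so it equals $g_*\mathcal G$ for a coherent sheaf $\mathcal G$ on $W$. Evaluation at $1$ is a generically surjective map $g_*\mathcal G\to\mathcal O$. Choose $c$ so that $(g_*\mathcal G)(c)$ is globally generated. We then obtain maps
$$\mathcal O(-c)\longrightarrow g_*\mathcal G\longrightarrow\mathcal O$$
whose composite is a nonzero form $f$.

By Lemma 2.1 and the projection formula, the map
$$H^i(\mathbb P^n,F^*E\otimes\omega(-c))\longrightarrow H^i(\mathbb P^n,E\otimes\omega)$$
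induced by $f$ and $\mathrm{Tr}$ is surjective for $q>c$. It factors through
$$H^i(\mathbb P^n,F^*E\otimes\omega\otimes g_*\mathcal G)=H^i(W,F^*g^*E\otimes g^*\omega\otimes\mathcal G).$$
The bundle $F^*g^*E$ is filtered by subbundles with quotients $A_j^{\otimes q}$, while $g^*\omega\otimes\mathcal G$ does not depend on $q$. By Serre vanishing, the last group is zero for $i>0$ and $q\gg0$.

In characteristic zero, let $h\colon W'\to\mathbb P^n$ be the composite of $g$ with a resolution of $W$. The pullbacks of the $A_j$ are nef and big, so Kawamata–Viehweg vanishing gives $H^i(W',\omega_{W'}\otimes h^*E)=0$ for $i>0$. We have $R^jh_*\omega_{W'}=0$ for $j>0$ by Grauert–Riemenschneider vanishing, and the trace makes $\omega$ a direct summand of $h_*\omega_{W'}$. The assertion follows. ∎

A finite scheme is *curvilinear* if its tangent spaces have dimension at most one.

**Lemma 2.3.** *Let $X\subseteq\mathbb P^r$ be a projective variety of dimension $n\le3$ and degree $d$, with hypersurface singularities and $\dim\operatorname{Sing}X\le1$. Then a general linear projection $\pi\colon X\to\mathbb P^n$ is finite, flat and separable of degree $d$, and its closed fibers are curvilinear.*

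*Proof.* The projection is given by a general linear map $\lambda\colon k^{r+1}\to k^{n+1}$. Its center misses $X$, so $\pi$ is finite of degree $d$. It is flat because $X$ is Cohen–Macaulay.

For $x\in X$, let $T_x\subseteq k^{r+1}$ be the affine cone over the embedded Zariski tangent space. The tangent space at $x$ to the fiber of $\pi$ is isomorphic to $\ker(\lambda|_{T_x})$. At a fixed smooth point this kernel is zero for general $\lambda$. So $\pi$ is étale there, and hence separable.

If $\dim T_x=t$, the condition $\dim\ker(\lambda|_{T_x})\ge2$ has codimension $2(n+3-t)$ in the space of all $\lambda$. At smooth points $t=n+1$, and the codimension is $4>\dim X$. At singular points $t=n+2$, and the codimension is $2>\dim\operatorname{Sing}X$. Therefore a general $\lambda$ satisfies this condition at no point of $X$. ∎

## 3. Proof of the main result

Until the end of Proposition 3.2, $X\subseteq\mathbb P^r$ is a projective variety of any dimension $n$. We assume given a linear projection $\pi\colon X\to\mathbb P^n$, with center disjoint from $X$, which is flat and separable of degree $d$ and has curvilinear closed fibers.

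Let $g\colon W\to\mathbb P^n$ be the normalization of $\mathbb P^n$ in a Galois closure of $k(X)/k(\mathbb P^n)$. The $d$ embeddings of $k(X)$ into $k(W)$ over $k(\mathbb P^n)$ give finite morphisms
$$\sigma_1,\dots,\sigma_d\colon W\longrightarrow X,\qquad \pi\circ\sigma_a=g .$$
Set $L=g^*\mathcal O(1)$. Since $H=\pi^*\mathcal O(1)$, we have $\sigma_a^*H=L$ canonically for every $a$.

Each closed fiber of $\pi$ has coordinate ring
$$\prod_jk[T]/(T^{m_j})\ \cong\ k[T]\Big/\prod_j(T-c_j)^{m_j}$$
for any choice of distinct $c_j\in k$. So this ring is generated by one element. By Nakayama's lemma and flatness, $\mathbb P^n$ is covered by affine open sets $U$ on which
$$\pi_*\mathcal O_X|_U=\mathcal O_U[t]\cong\mathcal O_U[T]/(\chi(T)),\tag{3.1}$$
with $\chi$ monic of degree $d$. The functions $t_a=\sigma_a^*t$ on $g^{-1}(U)$ are distinct, because $t$ generates $k(X)$ over $k(\mathbb P^n)$. Hence on $g^{-1}(U)$
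$$\chi(T)=\prod_{a=1}^d(T-t_a).\tag{3.2}$$

**Lemma 3.1.** *For $a\ne b$, let $\Delta_{ab}\subset W$ be the closed subscheme on which $\sigma_a$ and $\sigma_b$ agree.*

1. *$\Delta_{ab}$ is an effective Cartier divisor, and $L-\Delta_{ab}$ is globally generated.*
2. *For every $a$, we have $\sum_{b\ne a}\Delta_{ab}\sim\sigma_a^*(K_X+(n+1)H)$.*
3. *$(d-n-2)H-K_X$ is nef.*

*Proof.* (1) Locally, the ideal of $\Delta_{ab}$ is generated by the differences $\sigma_a^*u-\sigma_b^*u$, where $u$ runs over any set of algebra generators of $\pi_*\mathcal O_X$. By (3.1) it is generated by the nonzero function $t_a-t_b$, so $\Delta_{ab}$ is a Cartier divisor.

On the other hand, let $\ell$ be a coordinate on $\mathbb P^n$. Over $\{\ell\ne0\}$, the algebra $\pi_*\mathcal O_X$ is generated by the functions $y/\ell$, with $y$ a linear form on $\mathbb P^r$. Thus the global sections
$$\sigma_a^*y-\sigma_b^*y\in H^0(W,L)$$
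cut out $\Delta_{ab}$ as a scheme. This means that they generate $L-\Delta_{ab}$.

(2) By duality, $\mathcal Hom(\pi_*\mathcal O_X,\mathcal O_{\mathbb P^n})=\pi_*(\omega_X(n+1))$, so the trace is a section of $\omega_X(n+1)$. Under (3.1), this sheaf is freely generated over $\mathcal O_X$ by the functional taking the coefficient of $t^{d-1}$. By Euler's formula, the trace is $\chi'(t)$ times that generator. Finally, (3.2) gives $\sigma_a^*\chi'(t)=\prod_{b\ne a}(t_a-t_b)$.

(3) By (2),
$$\sigma_a^*\big((d-n-2)H-K_X\big)\sim\sum_{b\ne a}(L-\Delta_{ab}).$$
The right side is nef by (1), and $\sigma_a$ is surjective. ∎

**Proposition 3.2.** *For every line bundle $M$ on $X$, the vector bundle $g^*\pi_*M$ has a filtration with successive quotients*
$$\sigma_a^*M-\sum_{b<a}\Delta_{ab},\qquad a=1,\dots,d .$$
*If $M$ satisfies condition (1) or (2) of Theorem 1.1, then $H^i(X,M)=0$ for all $i>0$.*

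*Proof.* Let $Z=X\times_{\mathbb P^n}W$, and let $W_a\subset Z$ be the graph of $\sigma_a$. Put $\mathcal J_0=\mathcal O_Z$, and let $\mathcal J_a$ be the ideal of functions vanishing on $W_1\cup\dots\cup W_a$.

Over $g^{-1}(U)$, the scheme $Z$ is defined by the polynomial (3.2), and $W_a$ is defined by $T-t_a$. A polynomial over an integral domain which vanishes at the distinct elements $t_1,\dots,t_a$ is divisible by $\prod_{b\le a}(T-t_b)$. So this product generates $\mathcal J_a$. In particular, $\mathcal J_d=0$.

The restriction map $\mathcal J_{a-1}\to\mathcal O_{W_a}$ has kernel $\mathcal J_a$, and its image is locally generated by $\prod_{b<a}(t_a-t_b)$. Hence, as $\mathcal O_Z$-modules,
$$\mathcal J_{a-1}/\mathcal J_a\cong\mathcal O_{W_a}\Big(-\sum_{b<a}\Delta_{ab}\Big).$$
Tensor this filtration with the pullback of $M$ and push it forward along the finite map $Z\to W$. Since direct image under a finite morphism commutes with base change, we obtain the stated filtration of $g^*\pi_*M$.

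For the vanishing, note that condition (1) implies condition (2) by Lemma 3.1(3). So we assume (2). Set $E=(\pi_*M)(n+1)$. Then $g^*E$ has a filtration with quotients
$$A_a=\sigma_a^*\big(M+(n+1)H\big)-\sum_{b<a}\Delta_{ab}.$$
For $a\le d-1$, we can write
$$A_a=\sigma_a^*\big(M-(d-n-3)H\big)+\sum_{b<a}(L-\Delta_{ab})+(d-1-a)L .$$
The first term is ample because $\sigma_a$ is finite, and the remaining terms are globally generated by Lemma 3.1(1). Thus $A_a$ is ample. For $a=d$, Lemma 3.1(2) gives
$$A_d=\sigma_d^*(M-K_X),$$
which is also ample. Proposition 2.2 now yields
$$H^i(X,M)=H^i(\mathbb P^n,E\otimes\omega_{\mathbb P^n})=0\qquad\text{for } i>0 .\qquad∎$$

*Proof of Theorem 1.1.* Since $X$ is normal, $\dim\operatorname{Sing}X\le n-2$. For $n\le3$, the theorem therefore follows from Lemma 2.3 and Proposition 3.2.

For $n\ge4$, we argue by induction. Let $Y$ be a general hyperplane section. By Bertini's theorems, $Y$ is a normal variety of degree $d$, smooth outside $\operatorname{Sing}X$. Containing the embedded tangent space at a singular point of $X$ imposes $n+2$ conditions on a hyperplane, so a general hyperplane contains none of these spaces. Hence $Y$ has hypersurface singularities.

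By adjunction, for every $j\ge1$ the bundle $(M+jH)|_Y$ satisfies on $Y$ the same condition that $M$ satisfies on $X$. Let $i\ge n-2$. Then $i-1\ge\max\{1,\dim Y-2\}$, so $H^{i-1}(Y,(M+jH)|_Y)=0$ by induction. Therefore the maps
$$H^i(X,M+(j-1)H)\longrightarrow H^i(X,M+jH)$$
are injective for all $j\ge1$. Serre vanishing gives $H^i(X,M)=0$. ∎

*Proof of Corollary 1.2.* A general hyperplane section $S$ is a non-degenerate surface of degree $d$ and codimension $e$. In any characteristic it satisfies $\operatorname{reg}(\mathcal O_S)\le d-e$, by [NP, Proposition 2.3(i)], which rests on [GLP].

For $i=2,3$ and $m\ge d-e-i$, we thus have $H^{i-1}(S,\mathcal O_S(m+1))=0$. The injectivity argument above gives $H^i(X,\mathcal O_X(m))=0$ in this range.

Theorem 1.1(1) gives $H^1(X,\mathcal O_X(m))=0$ for $m\ge d-4$. If $(d-5)H-K_X$ is ample, Theorem 1.1(2) extends this to $m\ge d-5$. Both bounds follow. ∎

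**Remark 3.3.** The theorem also bounds the failure of Kodaira vanishing for multiples of $H$. Let $X$ be smooth of dimension $n\le3$. Then $K_X+(n+1)H$ is nef, being the determinant of the globally generated bundle $N_{X/\mathbb P^r}(-1)$. Hence $K_X+mH$ satisfies condition (1) for $m\ge d$. By Serre duality,
$$H^j(X,\mathcal O_X(-m))=0\qquad\text{for } j<n,\ m\ge d .$$

**Remark 3.4.** The hypothesis $n\le3$ enters only through Lemma 2.3. Proposition 3.2 gives the full vanishing in any dimension, provided that a projection with curvilinear fibers exists. Starting in dimension four, a general projection can have fibers containing $\operatorname{Spec}k[u,v]/(u^2,v^2)$. The description (3.1) fails at such points, and the schemes $\Delta_{ab}$ need not be Cartier divisors. We do not know whether the full vanishing holds for all smooth varieties of dimension at least four in positive characteristic.
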